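\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
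\newcommand{\arm}{\mathsf a}
\newcommand{\leg}{\mathsf l}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Bun}{Bun}

\begin{document}

\title{Mirror symmetry with branes for all reductive groups\\ by Macdonald duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hausel, Mellit and Pei discovered a symmetry between equivariant indices of mirror branes of rank two Higgs bundles. We extend it to every pair of Langlands dual reductive groups and to all tautological branes, in particular to all exterior powers of the Dirac bundle in any representation. The mirror branes are Hecke transforms of the Hitchin section. Numerically they include Collier's components of $\SO(m,m+1)$-Higgs bundles and extensions of multiples of Hitchin's $\UU(m,m)$-branes. For simply connected groups we also match the index of every tautological class on the Higgs moduli stack with its mirror prediction. The source of these identities is the duality theorem for Macdonald polynomials.
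\end{abstract}

\section{Introduction}

In \cite{HMP}, Hausel, Mellit and Pei used equivariant Verlinde formulae to test a mirror symmetry proposal of Hitchin in rank two. Their test came down to a functional equation for two explicit rational functions. The purpose of this paper is to prove their symmetry for every reductive group and every tautological brane.

Let $C$ be a smooth complex projective curve of genus $g>1$, with canonical bundle $K$. For a connected reductive group $G$, let $\M(G)$ be the moduli stack of $G$-Higgs bundles on $C$. Following Kapustin--Witten \cite{KW} and Donagi--Pantev \cite{DP}, one expects a Fourier--Mukai duality between $\M(G)$ and $\M(G^\vee)$. It should exchange the structure sheaf with the Hitchin section, and Wilson operators with Hecke operators. In 2013 Hitchin \cite[\S7]{Hi} proposed that the components of the locus of $\UU(m,m)$-Higgs bundles correspond to the even exterior powers of the Dirac bundle $\bV$ on the locus of $\SP_{2m}$-Higgs bundles. Dualities of this kind have since been studied over open subsets of the Hitchin base, for example in \cite{HLM,CHY,To}.

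Equivariant indices test such proposals on the nilpotent cone, because they localize to the fixed points of the group $\T=\C^\times$ scaling the Higgs field. Let $\chi_{ij}$ be the index of $\Theta^2\otimes\Lambda^{2j}\bV$ on the $i$th component of the moduli space of $\SU(1,1)$-Higgs bundles, where $\Theta$ is the determinant line bundle. The main theorem of \cite{HMP} is
\begin{equation}\label{hmp}
\chi_{ij}=\chi_{ji}\qquad(0\le i,j<g-1).
\end{equation}
Hausel and Hitchin \cite[\S6]{HH} later proved a similar identity for $\GL_n$, pairing very stable upward flows with products of exterior powers of the universal bundle at points of $C$. Gonz\'alez \cite{Go} has studied these upward flows for other groups. The general expectation that mirror symmetry preserves equivariant Euler forms is stated in \cite[\S3]{Ha}.

We consider the following branes. A \emph{tautological datum} $\beta$ for $G$ consists of representations $f_1,\dots,f_n$ of $G$ and a $K$-theory class $\xi$ on $C^n$. We write $\cT(G)$ for the span of these data. With $E$ the universal bundle and $\pi_*$ the direct image along $C^n$, a datum defines two classes
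\[
\Lambda_\beta=\pi_*\bigl(\xi\otimes E_{f_1}\boxtimes\dots\boxtimes E_{f_n}\bigr)\ \text{ on }\M(G),\qquad
\cL_\beta=\pi_*\bigl(\xi\otimes \mathrm H_{f_n}\cdots \mathrm H_{f_1}\cO_\cS\bigr)\ \text{ on }\M(G^\vee).
\]
Here $\cS$ is the Hitchin section and $\mathrm H_f$ is the Hecke operator at a moving point; the points are allowed to collide. The precise definitions are in Section~\ref{background}. Mirror symmetry should exchange $\Lambda_\beta$ and $\cL_\beta$. For any representation $R$, the exterior power $\Lambda^b\bV_R$ of the associated Dirac complex is of the form $\Lambda_\beta$, and we denote the corresponding $\cL_\beta$ by $\cL_b(R)$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group. For all $\alpha\in\cT(G^\vee)$ and $\beta\in\cT(G)$,
\[
\chi_\T\bigl(\M(G);\cL_\alpha\otimes\Lambda_\beta\bigr)=\chi_\T\bigl(\M(G^\vee);\cL_\beta\otimes\Lambda_\alpha\bigr).
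\]
In particular, for all representations $R$ of $G$ and $R'$ of $G^\vee$, and all $a,b\ge0$,
\[
\chi_\T\bigl(\M(G);\cL_a(R')\otimes\Lambda^b\bV_R\bigr)=\chi_\T\bigl(\M(G^\vee);\cL_b(R)\otimes\Lambda^a\bV_{R'}\bigr).
\]
\end{theorem}

To connect this with real forms we identify some of the $\cL_\alpha$ with explicit moduli spaces. We write $\equiv$ for two classes that have the same pairing with every $\Lambda_\beta$. We write $\hO_L$ for the structure sheaf of $L$ twisted by a square root of its virtual canonical bundle. Section~\ref{real} defines a space $L_{a,d}$ of ideal sheaves on spectral curves, whose subschemes are invariant under $-1$ on $T^*C$. It also defines a space $L_a$ which, for $a<m(2g-2)$, is one of Collier's smooth components \cite{Co} of the moduli space of $\SO(m,m+1)$-Higgs bundles.

\begin{theorem}\label{realth}
Let $a,d\ge0$.
\begin{enumerate}
\item[(a)] For $G=\GL_n$ and $\Lambda_\alpha=\Lambda^a\bV_{\C^n}\otimes\Lambda^d\bV_{\Lambda^2\C^n}$ we have $\cL_\alpha\equiv\hO_{L_{a,d}}$.
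\item[(b)] For $G=\SO_{2m+1}$ and the standard representation of $\SP_{2m}$ we have $\cL_a(\C^{2m})\equiv\hO_{L_a}$.
\end{enumerate}
\end{theorem}

For $n=2$ we recover \eqref{hmp}, now for all $i,j\ge0$ (Corollary~\ref{ranktwo}). This includes $i=g-1$, where \cite{HMP} obtained only an asymmetric statement. For $n=2m$ and large $d$, the branes in (a) extend multiples of Hitchin's two branes across the singular loci (Proposition~\ref{hitchin}).

Theorem~\ref{main} pairs a brane of one kind with a brane of the other kind. Mirror symmetry also predicts an identity between two pairings of like with like, and we prove this too.

\begin{theorem}\label{stackth}
Let $G$ be semisimple and simply connected. For every $\beta\in\cT(G)$ the equivariant Euler forms satisfy
\[
\chi_\T\bigl(\M(G);\cO,\Lambda_\beta\bigr)=\chi_\T\bigl(\M(G^\vee);\cO_\cS,\cL_\beta\bigr),
\]
where the right-hand side is defined by $\T$-localization.
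\end{theorem}

The proofs combine two ideas. The first is that Hecke operators for Higgs bundles on a formal disc are Macdonald's difference operators. This goes back to Lusztig's $K$-theoretic construction of Hecke algebras \cite{Lu}; for $\GL_n$ it is also noted in \cite[\S6.5]{BPS}. It makes Cherednik's duality theorem \cite{Ch} available. The second is a universality argument in the style of Ellingsrud--G\"ottsche--Lehn \cite{EGL}, which passes from discs to $C$. The two representations in Theorem~\ref{realth}(a) are suggested by the Bump--Friedberg integral \cite{BF}.

Section~\ref{background} constructs the branes. Section~\ref{computation} computes their pairings, and Section~\ref{symmetry} deduces Theorem~\ref{main} and a closed formula. Section~\ref{real} proves Theorem~\ref{realth}, which Section~\ref{unitary} applies to Hitchin's proposal. Section~\ref{stack} proves Theorem~\ref{stackth}. Section~\ref{reflect} draws a consequence and states what is not proved here.

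\section{Background}\label{background}

All stacks of Higgs bundles, fibre products, zero loci and functors are derived. Let $t$ be the character by which $\T$ acts on linear functions of the Higgs field. We pass to the double cover of $\T$, so that $v=t^{1/2}$ is a character, and we fix $K^{1/2}$. The index $\chi_\T$ is the character of the alternating sum of the cohomology groups. Put
\[
\KK=\Q(v),\qquad \LL=\KK[[\hbar]],\qquad q=e^{\hbar},\qquad \tau=t^{-1}q .
\]
Substituting $\hbar=\log K$ turns an element of $\LL$ into a class in $K_0(C)\otimes\KK$. Thus $q$ becomes $K$, and the Higgs field is an invariant section of $\mathrm{ad}(E)\otimes\tau$. Let $\sR(G)$ be the representation ring of $G$ tensored with $\LL$.

Fix a maximal torus $T$ and a Borel subgroup. Let $W$ be the Weyl group, and let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. Along the Hitchin section $\cS:\cA\to\M(G)$ the underlying bundle is the constant $T$-bundle $E_0=\tau^{\rho^\vee}$. The series $\chi_\cA=\chi_\T(\cA;\cO)$ is the same for $G$ and $G^\vee$, since their invariant polynomials have the same degrees.

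\paragraph{Tautological classes.}
A tautological datum is a family $\beta=(\xi;f_j)_{j\in J}$, with $J$ a finite ordered set, $\xi\in K_0(C^J)\otimes\KK$ and $f_j\in\sR(G)$. Their $\KK$-span $\cT(G)$ is an algebra under concatenation, and $\beta\mapsto\Lambda_\beta$ is multiplicative.

The Dirac complex of a representation $R$ is
\[
\bV_R=v\,\pi_*\bigl(E_R\xrightarrow{\ \Phi\ }E_R\otimes\tau\bigr)[1].
\]
This is the normalization of \cite[\S5]{HMP}. The complex $\Lambda^b\bV_R$ is an isotypic summand, for the symmetric group, of a direct image along $C^b$. So in any index it can be computed by the Lefschetz formula for permutations of $C^b$. With $\psi^k$ the Adams operations, the result is the Adams--Riemann--Roch formula
\begin{equation}\label{dirac}
\sum_{b\ge0}(-u)^b\Lambda^b\bV_R=\exp\sum_{k\ge1}\frac{(uv)^k}{k}\,\pi_*\Bigl(\frac{(1-\tau^k)(1-q)}{1-q^k}\,E_{\psi^kR}\Bigr).
\end{equation}
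We use \eqref{dirac} to regard $\Lambda^b\bV_R$ as an element of $\cT(G)$.

\paragraph{Macdonald polynomials.}
Identify $\sR(G)$ with the $W$-invariant Laurent polynomials on $T$. For a coweight $\nu$, let $\mathsf T_\nu$ be the shift $e^\mu\mapsto q^{\langle\mu,\nu\rangle}e^\mu$. Let $\gamma_i$ be the simple affine roots, with $e^{\gamma_0}=qe^{-\theta}$ for the highest root $\theta$ of each simple factor. Define operators on Laurent polynomials by
\[
\sC_i=(1+s_i)\circ\frac{1-\tau^{-1}e^{\gamma_i}}{1-e^{\gamma_i}},\qquad
\sC_W=\sum_{w\in W}w\circ\prod_{\gamma>0}\frac{1-\tau^{-1}e^{\gamma}}{1-e^{\gamma}} .
\]
On $\sR(G)$ the operator $\sC_W$ is multiplication by the unit $\sum_w\tau^{-\ell(w)}$. We use three results of Cherednik and Macdonald; see \cite{Ch} and \cite[Chapter 4 and \S5.3]{Ma2}.
\begin{enumerate}
\item[(M1)] The $\sC_i$ and the length zero elements $\varpi$ of the extended affine Weyl group generate a representation of the affine Hecke algebra. The centre of that algebra preserves $\sR(G)$, and gives a homomorphism $h\mapsto\sD_h$ from $\sR(G^\vee)$ to operators on $\sR(G)$. Hence each $\sD_h$ is an $\LL$-linear combination of operators $\sC_W\sC_{i_1}\cdots\sC_{i_l}\varpi$.
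\item[(M2)] Over the fraction field of $\LL$ there is a basis $P_\lambda$ of $\sR(G)$, indexed by dominant weights and unitriangular for the dominance order, with $\sD_hP_\lambda=h(q^\lambda\tau^\rho)P_\lambda$.
\item[(M3)] If $P_\mu^\vee$ is the corresponding basis for $G^\vee$, then
\[
P_\mu^\vee(q^\lambda\tau^\rho)\,P_\lambda(\tau^{\rho^\vee})=P_\lambda(q^\mu\tau^{\rho^\vee})\,P^\vee_\mu(\tau^\rho).
\]
\end{enumerate}
In \cite{Ma2} these are stated for an irreducible root system with its weight and coweight lattices; we need case (1.4.1) there, with equal labels. They are trivial for a torus. The general case follows by taking tensor products and passing to sublattices.

For $h\in\sR(G^\vee)$ and $f\in\sR(G)$, put $(h,f)_G=(\sD_hf)(\tau^{\rho^\vee})$. Evaluating on the two bases, (M2) and (M3) give
\begin{equation}\label{duality}
(h,f)_G=(f,h)_{G^\vee},\qquad (P^\vee_\mu,f)_G=P_\mu^\vee(\tau^\rho)\,f(q^\mu\tau^{\rho^\vee}).
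\end{equation}

\paragraph{Hecke transforms of the Hitchin section.}
Let $\bI\subset G[[z]]$ be the Iwahori subgroup and let $\bP_i$ be the minimal parahoric subgroups. A word $(i_1,\dots,i_l;\varpi)$ defines the Bott--Samelson variety
\[
\Sigma=G[[z]]\times^{\bI}\bP_{i_1}\times^{\bI}\dots\times^{\bI}\bP_{i_l}/\bI .
\]
Multiplying the factors, and then $\varpi$, maps $\Sigma$ to the affine Grassmannian. So $\Sigma$ parametrizes modifications of the trivial bundle on the disc. Let $\mathcal E$ be the fibre of the modified bundle at $z=0$. We work equivariantly for $G$ and for loop rotation, with $q$ the character of $z$. Pushing forward one step at a time gives
\[
\sD_\Sigma f:=\chi\bigl(\Sigma;\lambda_{-1}(\tau^{-1}\Omega_\Sigma)\otimes\mathcal E_f\bigr)=\sC_W\sC_{i_1}\cdots\sC_{i_l}\varpi f .
\]
The $T$-fixed points $p\in\Sigma$ are isolated. Each lies over a point $z^{\nu_p}$ of the Grassmannian, and its cotangent characters have the form $q^ke^\gamma$ with $\gamma$ a root. Therefore
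\begin{equation}\label{fixed}
\sD_\Sigma=\sum_pA_p\,\mathsf T_{\nu_p},\qquad A_p=\prod_{q^ke^\gamma\in T_p^*\Sigma}\frac{1-\tau^{-1}q^ke^\gamma}{1-q^ke^\gamma}.
\end{equation}

For a parahoric subgroup $\bP$, let $\M_\bP$ classify a point $x\in C$, a bundle with $\bP$-level structure at $x$, and a Higgs field with values in $\mathrm{Lie}(\bP)\otimes K$. Then $\M_\bI$ is the zero locus, in a $\bP/\bI$-bundle over $\M_\bP$, of the section of $T_{\rm rel}\otimes\tau_x$ given by the Higgs field. The Hecke correspondence of type $\Sigma$ is
\[
\fH_\Sigma=\M_\bI\times_{\M_{\bP_{i_1}}}\M_\bI\times\dots\times_{\M_{\bP_{i_l}}}\M_\bI .
\]
It has two maps to $\M(G)\times C$, given by the original and the modified Higgs bundle. Through the first, it is an iterated zero locus in a $\Sigma$-bundle, with Koszul class $\lambda_{-1}(\tau_x^{-1}\Omega_\Sigma)$.

For $h\in\sR(G^\vee)$, use (M1) to write $\sD_h=\sum c_\Sigma\sD_\Sigma$, and set $\mathrm H_h=\sum c_\Sigma\,\fH_\Sigma$. This is the usual labelling of Hecke operators by the Satake isomorphism. One may also allow $\Sigma$ to be a minuscule orbit, which gives the Hecke transformations used in \cite{HH}. For example, for $\GL_n$ the operator $\mathrm H_{\det}$ is $E\mapsto E(-x)$.

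\begin{definition}\label{defL}
Let $\alpha=(\xi;h_k)_{k\in I}\in\cT(G^\vee)$, with $I=\{1,\dots,n\}$ and $\sD_{h_k}=\sum c_{k,\Sigma}\sD_\Sigma$. For each sequence $(\Sigma_k)$ put
\[
Z=\cA\times_{\M(G)}\fH_{\Sigma_1}\times_{\M(G)}\dots\times_{\M(G)}\fH_{\Sigma_n}.
\]
This is projective over $\cA\times C^I$, and the last Higgs bundle maps it to $\M(G)$. The class $\cL_\alpha$ is the formal sum of the direct images of $\xi\prod_kc_{k,\Sigma_k}\cO_Z$, with $c_{k,\Sigma_k}$ placed on the $k$th factor of $C^I$. Thus
\[
\chi_\T(\M(G);\cL_\alpha\otimes\Lambda_\beta)=\sum_{(\Sigma_k)}\chi_\T\Bigl(Z;\ \xi\prod_kc_{k,\Sigma_k}\otimes\Lambda_\beta\Bigr).
\]
\end{definition}

\section{Computation for general $G$}\label{computation}

We first isolate the passage from discs to $C$. On a power of a smooth curve, let $q_{kl}=\cO(-\Delta_{kl})$ for $k\ne l$, and let $q_{kk}$ be the canonical bundle of the $k$th factor. Put $\delta_{kl}=c_1(q_{kl})$. We write $q_{kl}$ also for its Chern character $e^{\delta_{kl}}$.

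\begin{definition}
A \emph{universal class} is a power series in the symbols $\delta_{kl}=\delta_{lk}$ with coefficients in $\KK$. A \emph{universal integral} on $C^J$ is a finite sum of integrals of universal classes along projections $C^{I\sqcup J}\to C^J$.
\end{definition}

Such expressions can also be evaluated on the \emph{test curve} $C_M$. This is the disjoint union of $M$ affine lines, on which $(\C^\times)^M$ acts with cotangent weights $\hbar_1,\dots,\hbar_M$. A fixed point of $C_M^J$ is a decomposition $J=J_1\sqcup\dots\sqcup J_M$. There $\delta_{kl}$ equals $\hbar_i$ if $k,l\in J_i$, and is zero if $k$ and $l$ lie in different parts. Integration over one factor is the sum over its $M$ positions, with weights $-1/\hbar_i$. We call the values at these fixed points the \emph{test values}.

\begin{lemma}\label{universal}
Two universal integrals with the same test values, for all $M$, are equal in $H^*(C^J;\KK)$.
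\end{lemma}

\begin{proof}
We treat each cohomological degree separately, so that all sums are finite. On $C$ and on every $C_M$ we have, for $k\ne l$ and any $j$,
\[
\delta_{kl}\delta_{kj}=\delta_{kl}\delta_{lj},\qquad \int_k\delta_{kl}=-1 .
\]
View a monomial as a graph on $I\sqcup J$. In each connected component $B$ choose a vertex $b$, namely the least element of $B\cap J$ if this is nonempty. The first relation turns the factor belonging to $B$ into $\delta_{bb}^{\,n}\prod_{l\in B\setminus b}\delta_{bl}$ for some $n$. We then integrate using the second relation. The difference of our two integrals takes the form
\begin{equation}\label{normal}
\sum_{\mathcal P}F_{\mathcal P}\bigl((\delta_{bb})_{B\in\mathcal P},\kappa_0,\kappa_1,\dots\bigr)\prod_{B\in\mathcal P}\prod_{l\in B\setminus b}\delta_{bl},\qquad \kappa_n=\int c_1(K)^n .
\end{equation}
Here $\mathcal P$ runs over the set partitions of $J$, and the polynomials $F_{\mathcal P}$ do not depend on the curve.

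Suppose some $F_{\mathcal P}$ is nonzero, and choose such a $\mathcal P$ with the largest number $s$ of blocks. Evaluate \eqref{normal} at the fixed point which puts these blocks on the first $s$ lines. Only refinements of $\mathcal P$ can contribute, hence only $\mathcal P$ does. So
\[
F_{\mathcal P}(\hbar_1,\dots,\hbar_s,\kappa_0,\kappa_1,\dots)=0,\qquad \kappa_n=-\sum_{i=1}^M\hbar_i^{\,n-1}.
\]
For large $M$, the variables $\hbar_1,\dots,\hbar_s$ and the finitely many $\kappa_n$ with $n\neq1$ that occur are algebraically independent. Also $\kappa_1=-M$ takes infinitely many values. Hence $F_{\mathcal P}=0$, a contradiction.
\end{proof}

Now take families $h_k\in\sR(G^\vee)$, $k\in I$, and $f_j\in\sR(G)$, $j\in J$. In the notation of Definition~\ref{defL}, push the class $\prod_kc_{k,\Sigma_k}\otimes\boxtimes_jE_{f_j}$ forward from $Z\times C^J$ to $C^{I\sqcup J}$, and sum over $(\Sigma_k)$. Write the Chern character of the result as $\chi_\cA\,\langle h\,|\,f\rangle_G$. For $\alpha=(\xi;h_k)$ and $\beta=(\xi';f_j)$, Riemann--Roch gives
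\begin{equation}\label{RR}
\chi_\T(\M(G);\cL_\alpha\otimes\Lambda_\beta)=\chi_\cA\int_{C^{I\sqcup J}}\ch(\xi\boxtimes\xi')\,\td(C^{I\sqcup J})\,\langle h\,|\,f\rangle_G .
\end{equation}
For a subset $B$ we write $f_B=\prod_{j\in B}f_j$, and similarly $h_B$.

\begin{proposition}\label{formula}
The class $\langle h\,|\,f\rangle_G$ is given by a universal class whose test value at the fixed point $I=\bigsqcup I_i$, $J=\bigsqcup J_i$ is
\[
\prod_{i=1}^M\,(h_{I_i},f_{J_i})_G\big|_{\hbar=\hbar_i}.
\]
\end{proposition}

\begin{proof}
Let $\widetilde\Sigma\to C^I$ be the tower of $\Sigma_k$-bundles that parametrizes successive modifications of $E_0$. It is smooth and projective. The space $Z$ is an iterated zero locus in $\cA\times\widetilde\Sigma$. Both the bundles cutting it out and the $E_{f_j}$ are pulled back from $\widetilde\Sigma$. So we may replace $Z$ by $\widetilde\Sigma$ if we insert the factor $\chi_\cA\prod_k\lambda_{-1}(\tau_k^{-1}\Omega_{\Sigma_k})$, where $\tau_k=t^{-1}q_{kk}$.

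The group $\T$ acts on $\widetilde\Sigma$ through a regular cocharacter of $T$. Its fixed locus therefore consists of copies of $C^I$, indexed by sequences $(p_k)$ of $T$-fixed points $p_k\in\Sigma_k$. Put $\nu_k=\nu_{p_k}$. On such a copy, the bundle after $k$ steps is the $T$-bundle $E_0(-\nu_1x_1-\dots-\nu_kx_k)$. The localization formula gives
\begin{equation}\label{loc}
\langle h\,|\,f\rangle_G=\sum_{(\Sigma_k),(p_k)}\ \prod_{k\in I}c_{k,\Sigma_k}A_{p_k}\Bigl(\tau_k^{\rho^\vee}\prod_{l<k}q_{kl}^{\nu_l}\Bigr)\ \prod_{j\in J}f_j\Bigl(\tau_j^{\rho^\vee}\prod_{l\in I}q_{jl}^{\nu_l}\Bigr).
\end{equation}
In the factor with index $k$ or $j$, the variable $\hbar$ is replaced by $\delta_{kk}$ or $\delta_{jj}$. Each denominator has constant term $1-t^{-\langle\gamma,\rho^\vee\rangle}\neq0$, so \eqref{loc} is a universal class.

At a fixed point of a test curve, $q_{kl}$ is $e^{\hbar_i}$ if both points lie on the $i$th line, and is $1$ otherwise. So \eqref{loc} becomes a product over the lines. If $I_i=\{k_1<\dots<k_s\}$, then by \eqref{fixed} the $i$th factor is the expansion of
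\[
\bigl(\sD_{h_{k_1}}\cdots\sD_{h_{k_s}}f_{J_i}\bigr)(\tau^{\rho^\vee})=(h_{I_i},f_{J_i})_G .\qedhere
\]
\end{proof}

By Lemma~\ref{universal}, it follows that \eqref{RR} does not depend on the chosen expressions $\sD_h=\sum c_\Sigma\sD_\Sigma$ or on the order of the Hecke operators.

\section{The symmetry for Langlands dual groups}\label{symmetry}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{formula} and \eqref{duality}, the classes $\langle h\,|\,f\rangle_G$ and $\langle f\,|\,h\rangle_{G^\vee}$ have the same test values. Lemma~\ref{universal} gives
\[
\langle h\,|\,f\rangle_G=\langle f\,|\,h\rangle_{G^\vee}\in H^*(C^{I\sqcup J};\KK).
\]
Now apply \eqref{RR}, and recall that $\chi_\cA$ is the same for both groups.
\end{proof}

We next specialize to exterior powers. Let $(u;q)_n=\prod_{0\le k<n}(1-uq^k)$. For a representation $R$ with weights $\mu$, counted with multiplicity, put
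\[
\Pi_R(u)=\prod_\mu\frac{(uv\tau e^\mu;q)_\infty}{(uve^\mu;q)_\infty}:=\exp\sum_{k\ge1}\frac{(uv)^k}{k}\,\frac{1-\tau^k}{1-q^k}\,\psi^kR .
\]
Suppose that $\Lambda_\alpha=\sum_a(-u)^a\Lambda^a\bV_{R'}$. Pair $\cL_\alpha$ with $\boxtimes_jE_{f_j}$ and divide by $\chi_\cA$. By \eqref{dirac} and Proposition~\ref{formula}, the coefficients of the resulting series are universal integrals on $C^J$. On a test curve the $K$-theoretic direct image $\pi_*$ is the sum over the lines with weights $(1-e^{\hbar_i})^{-1}$. So the exponential in \eqref{dirac} becomes a product over the lines, and the test values are
\begin{equation}\label{testdirac}
\prod_{i=1}^M\bigl(\Pi_{R'}(u),f_{J_i}\bigr)_G\big|_{\hbar=\hbar_i}.
\end{equation}
For a product of several series \eqref{dirac}, one takes the product of the corresponding $\Pi$'s.

\begin{corollary}
Let $F(\hbar)=(\Pi_{R'}(y),\Pi_R(s))_G$. The coefficients of $F(\hbar)F(-\hbar)$, as a series in $y$ and $s$, are regular at $\hbar=0$, and
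\[
\sum_{a,b\ge0}(-y)^a(-s)^b\,\chi_\T\bigl(\M(G);\cL_a(R')\otimes\Lambda^b\bV_R\bigr)=\chi_\cA\cdot\bigl(F(\hbar)F(-\hbar)\bigr)^{1-g}\Big|_{\hbar=0}.
\]
\end{corollary}

\begin{proof}
Divide the left side by $\chi_\cA$ and take the logarithm. The coefficients are universal integrals with $J=\emptyset$, so in each degree they are polynomials in the $\kappa_n$. The test value is $\sum_i\log F(\hbar_i)$, which is additive under disjoint union of test curves. We saw in Lemma~\ref{universal} that the test values of the $\kappa_n$ are Zariski dense, so these polynomials are linear. The logarithm is thus $-\sum_{n\ge0}c_n\kappa_n$, where $\log F=\sum_{n\ge0}c_n\hbar^{n-1}$. On $C$ we have $\kappa_1=2g-2$, and the other $\kappa_n$ vanish. Finally, $2c_1$ is the value of $\log F(\hbar)+\log F(-\hbar)$ at $\hbar=0$.
\end{proof}

\section{Computation for real forms}\label{real}

Both spaces in Theorem~\ref{realth} are zero loci $L\subset\cA\times H$ of a section of a vector bundle $\cB$ pulled back from a smooth variety $H$. We put $\omega=K_H\otimes\det\cB$ and, as in \cite{NO}, $\hO_L=\cO_L\otimes\omega^{1/2}$. Only the Chern character $\exp(c_1^\T(\omega)/2)$ of the square root is used. If $L$ is smooth, then $\omega$ is $K_L$ up to a character depending only on $\cA$. For a class $\mathcal F$ on $H$, the Koszul resolution gives
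\begin{equation}\label{koszul}
\chi_\T(L;\hO_L\otimes\mathcal F)=\chi_\cA\cdot\chi_\T\bigl(H;\lambda_{-1}(\cB^*)\otimes\omega^{1/2}\otimes\mathcal F\bigr).
\end{equation}
Write $\{w\}=w^{1/2}-w^{-1/2}$. In the localization formula on $H$, an isolated fixed point contributes the value of $\mathcal F$ times $\prod_{w\in\cB}\{w\}\big/\prod_{w\in TH}\{w\}$.

Let $G=\GL_n$ and $X=T^*C$, and let $\sigma$ act by $-1$ on the fibres of $X$. Let $H_{a,d}\subset X^{[a+2d]}$ parametrize the $\sigma$-invariant subschemes $Y$ for which the anti-invariant part of $H^0(\cO_Y)$ has dimension $d$. It is a union of components of the fixed locus of $\sigma$, so it is smooth and semiprojective. A point of $\cA$ defines a spectral curve $S\subset X$, the zero locus of a section of $\tau^n$. Restricting this section to $Y$ gives a section of $\cB=H^0(\cO_Y\otimes\tau^n)$. Its zero locus is
\[
L_{a,d}=\{(S,Y):Y\subset S\}\subset\cA\times H_{a,d}.
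\]
On $L_{a,d}$ the equation of $S$ lifts to a map $\tau^{-n}\to\mathcal I_Y$, whose cokernel is the ideal of $Y$ in $S$. We push this ideal down to $C$ and twist it by $\tau^{(n-1)/2}$. This gives a family of Higgs bundles, with underlying class
\begin{equation}\label{Eclass}
E=E_0-\tau^{(n-1)/2}Q,
\end{equation}
where $Q$ is the direct image of $\cO_Y$ on $C$.

\begin{proof}[Proof of Theorem~\ref{realth}(a)]
We compare the classes on $C^J$ obtained by pairing the two sides with $\boxtimes_jE_{f_j}$. Write each $f_j$ as a polynomial in exterior powers and $\det^{-1}$. Then \eqref{Eclass} extends $E_{f_j}$ to $H_{a,d}\times C$, and we can use \eqref{koszul} relative to $C^J$.

A $\T$-fixed subscheme has $Q=\sum_{k\ge1}\tau^{1-k}\cO_{D_k}$ for effective divisors $D_1\ge D_2\ge\cdots$. So the fixed components are products of symmetric powers of $C$, parametrizing the differences $D_k-D_{k+1}$. The tangent bundle of the Hilbert scheme has class
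\[
\chi(\cO,\cO)-\chi(\mathcal I_Y,\mathcal I_Y)=\pi_*\bigl(Q-\tau Q^\vee-(1-\tau)QQ^\vee\bigr),
\]
and $TH_{a,d}$ is its part of even degree in $t$. Pull back to a Cartesian power of $C$. For a line bundle $U$ we have
\[
\pi_*(U\otimes\cO_{x_1+\dots+x_s})=\sum_{k=1}^sU(-x_1-\dots-x_{k-1})|_{x_k}.
\]
Hence $TH_{a,d}$, $\cB$ and $E$ are integer combinations of monomials in $v$ and the $q_{kl}^{1/2}$, given by the same formulae on every curve. After division by $\chi_\cA$, the $\T$-localization formula is therefore a universal integral.

On a test curve we localize further, to monomial ideals. The generating series over $(a,d)$ becomes a product over the lines. On one line the fixed points of $H_{a,d}$ are the partitions $\lambda$ of $a+2d$ with $a$ columns of odd length, where $\lambda_k=\deg D_k$. Let $\arm,\leg,\arm',\leg'$ denote the arm, leg, coarm and coleg of a box. The characters of $\cB$ are $q^{\arm'}\tau^{n-\leg'}$. The tangent characters of the Hilbert scheme are $q^{-\arm-1}\tau^{-\leg}$ and $q^\arm\tau^{\leg+1}$, and we keep those of even degree in $\tau$. So $\lambda$ has weight
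\[
c_\lambda=\frac{\prod\{q^{\arm'}\tau^{n-\leg'}\}}{\prod_{\leg\ \rm even}\{q^{-\arm-1}\tau^{-\leg}\}\prod_{\leg\ \rm odd}\{q^\arm\tau^{\leg+1}\}} .
\]
This vanishes if $\lambda$ has more than $n$ rows. Otherwise \eqref{Eclass} shows that $E_f$ takes the value $f(q^\lambda\tau^\rho)$.

Macdonald's evaluation formula \cite[VI (6.11$'$)]{Ma1} reads $P_\lambda(\tau^\rho)=\prod\{q^{\arm'}\tau^{n-\leg'}\}/\{q^\arm\tau^{\leg+1}\}$. There are $a+d$ boxes with even leg, and $(q/\tau)^{1/2}=v$. Hence
\[
c_\lambda=(-v)^{a+d}\,b_\lambda\,P_\lambda(\tau^\rho),\qquad b_\lambda=\prod_{\leg\ \rm even}\frac{1-q^\arm\tau^{\leg+1}}{1-q^{\arm+1}\tau^{\leg}} .
\]
Macdonald's Littlewood identity, in the form \cite[Proposition 1.3]{Wa} and after rescaling the variables, is
\[
\sum_\lambda(yv)^{a}(uv)^{d}\,b_\lambda P_\lambda=\Pi_{\C^n}(y)\,\Pi_{\Lambda^2\C^n}(u),
\]
where $a$ and $d$ are determined by $\lambda$ as above. By the second formula in \eqref{duality}, one line contributes
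\[
\sum_\lambda(-y)^a(-u)^d\,c_\lambda\,f(q^\lambda\tau^\rho)=\bigl(\Pi_{\C^n}(y)\,\Pi_{\Lambda^2\C^n}(u),f\bigr)_G .
\]
These are the test values \eqref{testdirac}, so Lemma~\ref{universal} completes the proof.
\end{proof}

Now let $G=\SO_{2m+1}$, so that $\cA=\bigoplus_{k=1}^mH^0(K^{2k})$. Take $H=C^{(a)}$ and $\cB=H^0(\cO_D\otimes\tau^{2m})$. Let $L_a\subset\cA\times C^{(a)}$ be the locus where the top differential $w_{2m}$ vanishes on $D$. It carries the orthogonal bundle
\[
E=U\oplus\bigoplus_{|k|<m}\tau^k\oplus U^{-1},\qquad U=\tau^m(-D).
\]
On the middle summand the Higgs field is that of the Hitchin section of $\SO_{2m-1}$. Its other entries are the inclusion $U\to\tau^m$, the map $w_{2m}:U^{-1}\to\tau^m$, and their negative transposes. For $a<m(2g-2)$ the space $L_a$ is a vector bundle over $C^{(a)}$, and it is the component with $\deg U=m(2g-2)-a$ constructed in \cite{Co}.

\begin{proof}[Proof of Theorem~\ref{realth}(b)]
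As before, \eqref{koszul} gives a universal integral. On one affine line $C^{(a)}$ has a single fixed point. There $E_f$ has the value $f(q^{(a,0,\dots,0)}\tau^{\rho^\vee})$, and the weight is
\[
c_a=\prod_{k=0}^{a-1}\frac{\{q^k\tau^{2m}\}}{\{q^{-k-1}\}}=(-v)^a\,\tau^{(1/2-m)a}\,\frac{(\tau^{2m};q)_a}{(q;q)_a}.
\]
Write $\Pi_{\C^{2m}}(u)=\sum_a(uv)^aG_a$. Lassalle's formula for one-row Macdonald polynomials of type $C$, proved in \cite[\S5]{HNS}, has a single term when the two labels are equal. It then says
\begin{equation}\label{lassalle}
G_a=\frac{(\tau;q)_a}{(q;q)_a}\,P^\vee_{(a,0,\dots,0)} .
\end{equation}
At $\tau^\rho$ the weights of $\C^{2m}$ take the values $\tau^{m-1/2},\dots,\tau^{1/2-m}$. So $\Pi_{\C^{2m}}(u)$ telescopes to $(uv\tau^{m+1/2};q)_\infty/(uv\tau^{1/2-m};q)_\infty$. The $q$-binomial theorem gives $c_a=(-v)^aG_a(\tau^\rho)$. By \eqref{duality} and \eqref{lassalle}, the test values are again those in \eqref{testdirac}.
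\end{proof}

\section{Symmetry for $\UU(m,m)$ and for $i=g-1$}\label{unitary}

In this section $G=\GL_n$, $\bV=\bV_{\C^n}$ and $\bV'=\bV_{\Lambda^2\C^n}$. Theorems~\ref{main} and \ref{realth} give an identity in which no Hecke operator appears.

\begin{corollary}
For all $n\ge1$ and $a,b,d,e\ge0$,
\[
\chi_\T\bigl(L_{a,d};\hO\otimes\Lambda^b\bV\otimes\Lambda^e\bV'\bigr)=\chi_\T\bigl(L_{b,e};\hO\otimes\Lambda^a\bV\otimes\Lambda^d\bV'\bigr).
\]
\end{corollary}

The operators $\mathrm H_{\det}^{\pm1}$ only tensor $E$ with a line bundle, so they pull tautological classes back to tautological classes. We may therefore apply them to both sides of Theorem~\ref{realth}(a). Fix $x\in C$ and put $\ell=\det E_x$. Multiplying $\Lambda_\alpha$ by $\ell^{-k}$ then replaces $E$ by $E(kx)$ on $L_{a,d}$.

Let $n=2m$ and $r=m(2m-1)(2g-2)$. For $0\le i\le m(g-1)$ choose $d>r$ such that $k=(i+d)/m$ is an integer, and consider the mirror pair
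\begin{equation}\label{pair}
\hO_{L_{2i,d}}\ \text{ with the family }E(kx),\qquad\qquad \Lambda^{2i}\bV\otimes\Lambda^d\bV'\otimes\ell^{-k}.
\end{equation}
The family has degree zero, and scalar automorphisms act trivially on the complex. The symmetry of Theorem~\ref{main} holds for any two pairs \eqref{pair}. The next proposition compares them with the branes of \cite[\S7]{Hi}. In it we forget the $\T$-action and use rational $K$-theory.

\begin{proposition}\label{hitchin}
\begin{enumerate}
\item[(a)] Over the locus of smooth spectral curves, $L_{2i,d}$ maps onto the moduli space $\mathcal N_i$ of $\UU(m,m)$-Higgs bundles $E_+\oplus E_-$ with $\deg E_\pm=\pm(m(g-1)-i)$. The direct image of $\hO$ is $\pm(d-r/2)K_{\mathcal N_i}^{1/2}$.
\item[(b)] On the moduli space of stable Higgs bundles of degree zero, the complex in \eqref{pair} is supported on the locus of $\SP_{2m}$-Higgs bundles. Its class is $\pm(d-r/2)$ times the direct image of $\Lambda^{2i}\bV$ from that locus.
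\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $S$ be smooth, with equation $A(\eta^2)+\eta B(\eta^2)$ in the fibre coordinate $\eta$. An invariant $Y\subset S$ lies in the scheme $A=\eta B=0$. If $B\ne0$, this scheme is finite. Its anti-invariant functions have dimension equal to the degree of $K^{2m-1}$ on the $m$-fold cover $\bar S=\{A=0\}$ of $C$, which is $r$. As $d>r$, we must have $B=0$.

So $S$ is invariant, and $\bar S=S/\sigma$ has canonical bundle $K^{2m-1}$, of degree $r$. The divisor $Y$ is uniquely the sum of a set $\Gamma$ of $2i$ fixed points and the pull-back of some $\bar D\in\bar S^{(d)}$. A $\UU(m,m)$-Higgs bundle with spectral curve $S$ is a $\sigma$-equivariant line bundle on $S$. Such a line bundle is uniquely $\cO(-\Gamma)$ times a pull-back from $\bar S$, for a set $\Gamma$ of fixed points, and $\deg E_+-\deg E_-=2m(g-1)-|\Gamma|$. Hence the fibres over $\mathcal N_i$ are the linear systems $|\bar D|$, of dimension $d-r/2-1$.

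Since $S$ is smooth, $TH_{2i,d}$ surjects onto the invariant part of $\cB$. On the anti-invariant part, the derivative of the section is the restriction map $H^0(K_{\bar S})\to H^0(K_{\bar S}|_{\bar D})$ applied to $B$. This map is injective because $d>r$. By Serre duality its cokernel is the cotangent space of $|\bar D|$. So the classical scheme underlying $L_{2i,d}$ is smooth, and its obstruction bundle is the relative cotangent bundle $\Omega$ over $\mathcal N_i$. Therefore
\[
\hO=K_{\mathcal N_i}^{1/2}\otimes\det\Omega\otimes\lambda_{-1}(\Omega^*)=\pm K_{\mathcal N_i}^{1/2}\otimes\lambda_{-1}(\Omega).
\]
The direct image of $\lambda_{-1}(\Omega)$ is the Euler number $d-r/2$ of the fibre.

(b) Let $E$ be stable of degree zero. The zeroth and second hypercohomology of $\Lambda^2E\to\Lambda^2E\otimes K$ vanish unless $E$ is a symplectic Higgs bundle, in which case they are lines. Off the symplectic locus $\bV'$ is thus a vector bundle of rank $r<d$, and $\Lambda^d\bV'=0$.

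Along the symplectic locus the first hypercohomology is the normal bundle $N$, which is symplectic of rank $r+2$. Locally $\bV'$ is a three-term complex whose differentials vanish on this locus. On the deformation to the normal cone, divide these differentials by the deformation parameter. (This is the d\'ecalage construction, so it is global.) The special fibre is the complex $\cO\to N\to\cO$ on the total space of $N$, given by the tautological section and its symplectic dual. If $s$ is the character scaling $N$, the $d$th exterior power of this complex is the direct image, under the zero section, of
\[
\frac{\lambda^d(N-s-s^{-1})}{\lambda_{-s}(N)}=(-1)^ds^{-r/2-1}\,\frac{s^{d-r/2}-s^{r/2-d}}{s-s^{-1}} .
\]
To see the equality, expand $\lambda_{-u}(N)/((1-us)(1-u/s))$ in partial fractions, noting that its polynomial part has degree $r<d$. Then use $\lambda_{-1/s}(N)=s^{-r-2}\lambda_{-s}(N)$. Setting $s=1$ proves the claim, as $\ell$ is trivial for a symplectic bundle.
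\end{proof}

In rank two we recover the indices of \cite{HMP} exactly. Let $F_i'$ be the variety of pairs $(D,U)$, with $D\in C^{(2i)}$ and $U$ a line bundle such that $U^2\cong K(-D)$. In \cite[\S3]{HMP} the index is computed as
\[
\chi_{ij}=\chi_\T\Bigl(F_i';\ \Theta^2\otimes\Lambda^{2j}\bV\otimes\Sym\bigl(\pi_*\tau^2(-D)\bigr)^*\Bigr).
\]
This expression makes sense for all $i,j\ge0$.

\begin{corollary}\label{ranktwo}
We have $\chi_{ij}=\chi_{ji}$ for all $i,j\ge0$. If $\M_0$ is the stack of $\SU(1,1)$-Higgs bundles $U\oplus U^{-1}$ with $\deg U=0$, then for $0\le j<g-1$
\[
\chi_\T(\M_0;\Theta^2\otimes\Lambda^{2j}\bV)=\chi_{j,g-1}.
\]
\end{corollary}

\begin{proof}
Let $n=2$. Put $\vartheta=-\pi_*(K^{1/2}\otimes\det E)\otimes\ell^{-1}$, and define $\alpha_i$ by
\[
\Lambda_{\alpha_i}=\Lambda^{2i}\bV\otimes\ell^{-i}\otimes\vartheta^g/g! .
\]
We have $H_{2i,0}=C^{(2i)}$. So pairing with $\cL_{\alpha_i}$ means applying \eqref{koszul} to the family
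\[
\bigl(\tau^{1/2}(-D)\oplus\tau^{-1/2}\bigr)\bigl((i+g)x-y_1-\dots-y_g\bigr)
\]
over $C^{(2i)}\times C^g$, with the extra factor $(-K^{1/2})^{\boxtimes g}/g!$. The Chern character of $K^{1/2}$ cancels the Todd class of $C$. The class $\Lambda_{\alpha_j}$ is unchanged when $E$ is tensored with a line bundle from the base, so it descends along the Abel--Jacobi map $C^g\to\Jac(C)$. This map has degree $g!$. We are left with $(-1)^g$ times an integral over $C^{(2i)}\times\Jac(C)$.

There $\ch\vartheta$ is the pull-back of the theta class under $\det E$. So $\ch(\vartheta^g/g!)$ is the class of the fibre $\det E\cong\cO$, which is $F_i'$. Next, $\chi_\cA\,\lambda_{-1}(\cB^*)=(1-t)^{-g}\Sym(\pi_*\tau^2(-D))^*$. Finally $\omega^{1/2}=t^{2-2g}\Theta^2$ on $F'_i$. Indeed, the first Chern classes agree by \cite[\S7]{HMP}, and the characters of $\omega^{1/2}$ and $\Theta^2$ are $t^{-2i}$ and $t^{2g-2-2i}$. Altogether
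\[
\chi_\T(\M(\GL_2);\cL_{\alpha_i}\otimes\Lambda_{\alpha_j})=(-1)^g\,t^{2-2g}(1-t)^{-g}\,\chi_{ij},
\]
and Theorem~\ref{main} gives the symmetry.

The residue formula of \cite[\S3]{HMP} uses only Chern characters, so it also computes $\chi_{g-1,j}$. It gives the sum of the residues at $z=\pm v$ of the coefficient of $s^{2j}$ in
\[
\prod_\pm\Bigl(\frac{(1+svz^{\pm1})(1+sz^{\pm1}/v)}{1-tz^{\pm2}}\Bigr)^{g-1}
\Bigl(4+\sum_\pm\Bigl(\frac{4tz^{\pm2}}{1-tz^{\pm2}}+\frac{svz^{\pm1}}{1+svz^{\pm1}}-\frac{sz^{\pm1}}{v+sz^{\pm1}}\Bigr)\Bigr)^g\frac{dz}z .
\]
The index on $\M_0$ is computed by Riemann--Roch on $\Jac(C)$, followed by taking invariants of $\mathrm{Aut}(U)$. For $|v|<1$ this gives the sum of all residues of the same coefficient in $|z|<1$. The only other possible pole is $z=0$. There the factors involving $s$ contribute a pole of order at most $2j$, while $(1-tz^{-2})^{1-g}$ vanishes to order $2g-2$. So for $j<g-1$ there is no pole, and the index is $\chi_{g-1,j}=\chi_{j,g-1}$.
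\end{proof}

The stack $\M_0$ is generically a double cover of the last $\SU(1,1)$-component in the $\SL_2$ moduli space. This accounts for the doubling of the last brane in \cite[\S2]{HMP}.

\section{Computation on the whole moduli stack}\label{stack}

Let $G$ be semisimple and simply connected, with invariant polynomials of degrees $d_k$. We compare the two sides of Theorem~\ref{stackth} as classes on $C^J$, before integrating against $\xi$. Put
\[
\chi_0=\prod_k\Bigl(\frac{1-t^{d_k-1}}{1-t^{d_k}}\Bigr)^{(2d_k-1)(g-1)} .
\]

Let $\phi((f_j)_{j\in J})\in H^*(C^J;\Q((v)))$ be the Chern character of the direct image of $\boxtimes_jE_{f_j}$ from $\M(G)\times C^J$. It is well defined. Indeed, Teleman and Woodward \cite[\S1]{TW} prove that an external product of universal bundles on $\Bun_G\times C^n$ has coherent total direct image on $C^n$. Each weight space $\Sym^kT\Bun_G$ of the structure sheaf of $\M(G)$ is, up to shift, a summand of a direct image of such a product.

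Frenkel and Teleman \cite{FT} prove that $H^*(\M(G);\cO)$ is the algebra of differential forms on $\cA$. The generators of $H^1$ come from the Hamiltonian vector fields of the linear functions on $\cA$, so they have characters $t^{d_k-1}$. Hence $\phi(1,\dots,1)=\chi_0$.

We turn to the dual side. Let $N$ be the normal bundle of the Hitchin section of $G^\vee$. For each space $Z$ of Definition~\ref{defL}, the complex $R\mathrm{Hom}(\cO_\cS,\cO_Z)$ is the cohomology of $\det N[-\dim\cA]$ on $Z\times_{\M(G^\vee)}\cA$. This fibre product need not be proper over $\cA$, but its $\T$-fixed locus is proper. We define its index by the virtual localization formula. Summing as in Definition~\ref{defL} defines the right side of Theorem~\ref{stackth}.

For $f\in\sR(G)$, let $\ct(f)$ be the coefficient of $P_0=1$ in the expansion of $f$ in the $P_\lambda$.

\begin{lemma}\label{aside}
The class on $C^J$ defined by the dual side is $\chi_0\,\phi^\vee((f_j)_{j\in J})$, where $\phi^\vee$ is a universal class with test values $\prod_i\ct(f_{J_i})|_{\hbar=\hbar_i}$.
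\end{lemma}

\begin{proof}
At a fixed point of $Z$ the last bundle is $E_0(-\sum\nu_jx_j)$, with the Higgs field of $\cS(0)$. This field is holomorphic, so the divisor $\sum\nu_jx_j$ has dominant coefficients. If $\sum\nu_j=0$, the divisor is therefore zero and the Higgs bundle is $\cS(0)$. It has no automorphisms, as $G^\vee$ is adjoint. If $\sum\nu_j\ne0$, some simple root component of the Higgs field has a zero, so the Higgs bundle does not lie on the section.

The fixed locus of the fibre product is thus the part of $Z^\T$ where $\sum\nu_j=0$. The characters of $N$ at $\cS(0)$ are $t^{d_k-1}\ne1$. So each contribution is the corresponding one for $Z$, multiplied by $\lambda_{-1}(N)=\chi_0/\chi_\cA$. Hence $\phi^\vee$ is the part with $\sum\nu_j=0$ of \eqref{loc}, written for $G^\vee$ with Hecke labels $f_j$ and no tautological factors.

On one line of a test curve, let $c_\nu$ be the sum of the terms with total shift $\nu$. Then $(f_{J_i},h)_{G^\vee}=\sum_\nu c_\nu h(q^\nu\tau^\rho)$ for all $h\in\sR(G^\vee)$. The points $q^\nu\tau^\rho$ lie in distinct $W$-orbits, so this determines the $c_\nu$. By \eqref{duality}, $c_\nu=0$ unless $\nu$ is dominant, and $c_0=\ct(f_{J_i})$. A sum of dominant weights is zero only if each of them is zero. So the condition $\sum\nu_j=0$ selects $c_0$ on every line.
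\end{proof}

We now show that $\phi$ and $\phi^\vee$ satisfy the same recursion. It expresses the fact that $\cO$ is a Hecke eigensheaf. Label an extra copy of $C$ by $0$.

\begin{lemma}\label{recursion}
Let $h\in\sR(G^\vee)$, and let $f_j$, $j\in J$, be representations of $G$. There are elements $u_B\in\sR(G)$, for $B\subset J$, such that
\begin{equation}\label{uB}
\sD_h(f_B)=\sum_{B'\subset B}(1-q)^{|B'|}u_{B'}\,f_{B\setminus B'},
\end{equation}
and such that both $\varphi=\phi$ and $\varphi=\phi^\vee$ satisfy
\begin{equation}\label{rec}
\sum_{\emptyset\ne B\subset J}\ \prod_{j\in B}(1-q_{0j})\cdot\varphi\bigl(u_B,(f_j)_{j\notin B}\bigr)=0
\end{equation}
on $C\times C^J$. Here $u_B$ is placed at the point labelled $0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a Bott--Samelson variety for $G$; since $G$ is simply connected, $\varpi=1$. Let $E$ and $E'$ be the original and the modified bundle on $\fH_\Sigma\times C$. We compute the direct image of $\boxtimes_jE'_{f_j}$ from $\fH_\Sigma\times C^J$ to $C\times C^J$ in two ways. All filtrations below are finite. Their graded pieces have coherent direct image in each $\T$-weight, by the result of \cite{TW} quoted above.

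First project to $\M(G)\times C$ using $E'$. The definition of $\fH_\Sigma$ is symmetric, so this projection is an iterated zero locus for the reversed word. The direct image of $\cO$ is filtered by the Hodge cohomology of the reversed Bott--Samelson variety, which has the same Betti numbers as $\Sigma$. Its class is $\sum_kb_{2k}(\Sigma)\tau^{-k}=\sD_\Sigma1$. So we obtain $(\sD_\Sigma1)\,\phi((f_j)_{j\in J})$.

Next project using $E$. For large $k$, both $E_{f_j}$ and $E'_{f_j}$ contain $E_{f_j}(-k\Delta_{0j})$. Filtering the two quotients by powers of the ideal of $\Delta_{0j}$ gives
\[
E'_{f_j}=E_{f_j}+(1-q_{0j})\,Q_j .
\]
Here $Q_j$ is associated with an equivariant class on $\Sigma$ satisfying $(1-q)Q_j=\mathcal E_{f_j}-f_j$. Put
\[
u_B=\chi\Bigl(\Sigma;\lambda_{-1}(\tau^{-1}\Omega_\Sigma)\otimes\prod_{j\in B}Q_j\Bigr).
\]
Expanding products gives \eqref{uB} for $\sD_\Sigma$. It also shows that the direct image is the sum in \eqref{rec} for $\phi$, plus the term with $B=\emptyset$. That term is $(\sD_\Sigma1)\,\phi((f_j)_{j\in J})$, so \eqref{rec} holds for $\phi$. Taking linear combinations gives both statements for $\sD_h$.

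For $\phi^\vee$ we use Lemma~\ref{universal}. At a fixed point of a test curve, let $B_0\subset J$ consist of the points on the same line as $0$. By Lemma~\ref{aside} and \eqref{uB}, the left side of \eqref{rec} is a multiple of $\ct\bigl((\sD_h-\sD_h1)f_{B_0}\bigr)$. This vanishes by (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stackth}]
Put $\varphi=\phi-\chi_0\phi^\vee$. It is $\LL$-linear in each argument, satisfies \eqref{rec}, and vanishes when all $f_j=1$. It suffices to prove that it vanishes on irreducible characters $f_j$, with highest weights $\lambda_j$. We use induction on $|J|$, and for fixed $J$ on the height of $\lambda=\sum\lambda_j$. We may assume $\lambda\ne0$.

The terms of \eqref{rec} with $|B|\ge2$ have fewer than $|J|$ arguments, so they vanish. By \eqref{uB} and (M2),
\[
u_{\{j\}}=\epsilon_jf_j+(\text{lower characters}),\qquad \epsilon_j=\frac{h(q^{\lambda_j}\tau^\rho)-h(\tau^\rho)}{1-q}.
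\]
Apply $\pi_*$ along the factor $0$ in \eqref{rec}, noting that $1-q_{0j}$ is the class of $\cO_{\Delta_{0j}}$. The lower characters contribute zero by induction. So
\[
\Bigl(\sum_j\epsilon_j\Bigr)\,\varphi((f_j)_{j\in J})=0,
\]
with $\epsilon_j$ placed on the $j$th factor. The degree zero part of $\sum_j\epsilon_j$ is minus the derivative of $h$ at $t^{-\rho}$ in the direction $\lambda$. The point $t^{-\rho}$ has trivial stabilizer in $W$, so $T^\vee\to T^\vee/W$ is \'etale there. Hence there is a character $h$ for which this derivative is nonzero. Then $\sum_j\epsilon_j$ is invertible, and $\varphi((f_j)_{j\in J})=0$.
\end{proof}

\section{Relation to mirror symmetry}\label{reflect}

Distinct components $L_a$ of $\SO(m,m+1)$-Higgs bundles are disjoint, so one expects their mirrors to be orthogonal. Theorem~\ref{stackth} confirms this numerically. For $m=1$ and even exponents it concerns the hyperholomorphic branes of \cite{HMP}, which were not paired with each other there.

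\begin{corollary}
Let $\bV$ be the Dirac complex of the standard representation of $\SP_{2m}$. For $a\ne b$,
\[
\chi_\T\bigl(\M(\SP_{2m});\Lambda^a\bV,\Lambda^b\bV\bigr)=0 .
\]
\end{corollary}

\begin{proof}
Serre duality gives $\bV^\vee\cong\bV$, so this is the index of $\Lambda^a\bV\otimes\Lambda^b\bV$. By Theorem~\ref{stackth} and Lemma~\ref{aside}, the generating series of these indices is $\chi_0$ times a series of universal integrals. Its test values are $\prod_i\ct(\Pi_{\C^{2m}}(y)\Pi_{\C^{2m}}(s))|_{\hbar=\hbar_i}$. As $-1\in W$, the orthogonality of Macdonald polynomials \cite[\S5.3]{Ma2} says that $\ct(P_\lambda P_\mu)=0$ for $\lambda\neq\mu$. By \eqref{lassalle} the test values therefore depend only on $ys$. Now apply Lemma~\ref{universal}.
\end{proof}

Theorems~\ref{main} and \ref{stackth} are the identities predicted by an equivalence that exchanges $\cO$ with $\cO_\cS$ and Wilson operators with Hecke operators. Such an equivalence should give isomorphisms of cohomology groups. We have proved only the equality of their Euler characteristics.

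Our pairings are taken on the stack of all Higgs bundles. They are indices on smooth components of moduli spaces for the branes of \cite{HMP} and \cite{Co}, but in general unstable Higgs bundles may contribute. For $\UU(m,m)$ with $m>1$, the symmetry is proved for the particular extensions \eqref{pair}, and we make no claim about other extensions of Hitchin's branes. Nor does the method cover real forms whose mirror is not tautological.

\end{document}
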